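\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,cite,amsmath,amstext}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\title{\textbf{Failure of the duality of positive cones in every intermediate bidegree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a compact K\"ahler manifold of dimension $n$, the cone of closed positive $(p,p)$-forms is dual to the cone of closed positive currents when $p=1$ (Demailly--P\u{a}un) and when $p=n-1$ (a consequence of the transcendental Morse inequality). We prove that this duality fails for every other $0<p<n$, whichever notion of positivity is used. More precisely, we construct projective manifolds carrying strictly positive $\partial\bar\partial$-closed forms whose classes are algebraic and have negative intersection number. We also show that the failure is unbounded in each fixed dimension.
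\end{abstract}
\tableofcontents

\section{Introduction}

Transcendental holomorphic Morse inequalities were proposed by Boucksom--Demailly--P\u{a}un--Peternell (ref.\ \cite{BDPP13}) as the way to determine the dual of the pseudo-effective cone of a compact K\"ahler manifold. Xiao \cite{Xia15} proved a weak form of them by combining an idea of Chiose \cite{Chi16} with a lemma of Lamari \cite{Lam99}, and Popovici \cite{Pop16} obtained the optimal bigness criterion. The sharp volume inequality for differences of nef classes, and with it the duality, was proved by Witt Nystr\"om \cite{WN19} on projective manifolds and recently by Tosatti \cite{Tos26} on all compact K\"ahler manifolds.

Part of this theory works in every bidegree. Xiao states Lamari's lemma for $(k,k)$-classes and proves a Morse-type criterion for the classes $\{\alpha^k-\beta^k\}$. This leads to the question whether the duality itself holds in every bidegree.

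We first fix the terminology. Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. A real $(p,p)$-form is \emph{strongly positive} if at each point it is a non-negative combination of forms $i\xi_1\wedge\bar\xi_1\wedge\dots\wedge i\xi_p\wedge\bar\xi_p$. It is \emph{strictly positive} if it remains strongly positive after subtracting $\varepsilon\omega^p$ for some $\varepsilon>0$. A form or current is \emph{weakly positive} if its product with every strongly positive form of complementary bidegree is a positive measure. All forms are smooth. In $H^{p,p}(X,\mathbb R)$ we consider
\begin{align*}
\cK^p&=\{\text{classes of closed strictly positive forms}\},\\
\cE^p&=\{\text{classes of closed weakly positive currents}\}.
\end{align*}
The cone $\cE^p$ is closed and convex, and contains $\cK^p$. We write $\vee$ for the dual cone under the intersection pairing. Clearly $\overline{\cK^p}\subset(\cE^{n-p})^\vee$.

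\begin{problem}\label{problem}
Is $\overline{\cK^p}=(\cE^{n-p})^\vee$ on every compact K\"ahler manifold?
\end{problem}

A $\partial\bar\partial$-closed form or current $T$ also has a class $\{T\}\in H^{p,p}(X,\mathbb R)$ (lemma \ref{class}). By Lamari's lemma in the form given in \cite{Xia15}, the cone $(\cE^{n-p})^\vee$ is the closure of the set of classes of strictly positive $\partial\bar\partial$-closed forms. So the problem asks whether closed test forms suffice in that lemma. In the two extreme bidegrees they do.

\begin{theorem}\label{known}
(ref.\ \cite{DP04} for $p=1$, and \cite[Corollaries 1.2 and 1.4]{Tos26} for $p=n-1$) If $p=1$ or $p=n-1$, then $\overline{\cK^p}=(\cE^{n-p})^\vee$ on every compact K\"ahler manifold of dimension $n$.
\end{theorem}

For $p=1$ this is the numerical characterization of the nef cone. For $p=n-1$ it says that the dual of the pseudo-effective cone is the closure of the balanced cone; the passage from movable to balanced classes is due to Toma \cite{Tom10} and Fu--Xiao \cite{FX14}.

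In this paper we settle problem \ref{problem} in all the remaining bidegrees.

\begin{theorem}\label{main}
Let $2\le p\le n-2$. There is a projective manifold $X$ of dimension $n$ with strictly positive $\partial\bar\partial$-closed forms $T$ and $T'$, of bidegrees $(p,p)$ and $(n-p,n-p)$, such that
$$\{T\}\cdot\{T'\}<0 .$$
Both classes can be taken to be classes of algebraic cycles with rational coefficients. The class $\{T\}$ has positive intersection with every non-zero closed weakly positive current of complementary bidegree, but it contains no closed weakly positive current.
\end{theorem}

\begin{remark}
There are several notions of positivity in intermediate bidegree, and each gives a version of problem \ref{problem}. Theorem \ref{main} refutes all of them. Indeed, $(\cE^{n-p})^\vee$ is the smallest of the possible dual cones, $\cE^p$ contains all the possible cones of closed positive forms or currents, and the first is not contained in the second.
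\end{remark}

\begin{remark}
The closest earlier result that we know is due to Debarre--Ein--Lazarsfeld--Voisin \cite{DELV11}. On powers of an elliptic curve with complex multiplication, they found nef classes that are not limits of effective cycles, and nef classes with negative product. Their examples come from the pointwise difference between weak and strong positivity. Their nef classes are represented by closed weakly positive forms, and on a torus problem \ref{problem} has a positive answer by averaging. Theorem \ref{main} gives a nef algebraic class with no closed positive representative in any sense.
\end{remark}

In view of the weak Morse inequalities of \cite{Xia15}, one might hope that the duality survives up to a dimensional constant. Our second result excludes this. In its statement, $\{T\}+c\{S\}$ would lie in $\cE^p$ for every $c\geq 0$ if $p$ were $1$ or $n-1$.

\begin{theorem}\label{unbounded}
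Let $2\le p\le n-2$ and $c>0$. There is a projective manifold of dimension $n$ with a strictly positive $\partial\bar\partial$-closed $(p,p)$-form $T$ and a closed $(p,p)$-form $S$ such that $S-T$ is strictly positive and
$$\{T\}+c\{S\}\notin\cE^p .$$
\end{theorem}

Theorems \ref{known} and \ref{main} together give a complete classification.

\begin{corollary}\label{coro}
For $1\le p\le n-1$ the following are equivalent, where $(ii)$--$(iv)$ are required on all compact K\"ahler manifolds of dimension $n$.\\
$(i)$ $p=1$ or $p=n-1$.\\
$(ii)$ $\overline{\cK^p}=(\cE^{n-p})^\vee$.\\
$(iii)$ $(\cE^{n-p})^\vee\subset\cE^p$.\\
$(iv)$ The class of every weakly positive $\partial\bar\partial$-closed $(p,p)$-current lies in $\cE^p$.
\end{corollary}

Property $(iv)$ for $p=1$ is used by Dinh--Nguyen--Nguyen \cite{DNN26} in their extension of Siu's theorem to pluriharmonic currents.

Our basic examples are products of four curves. Passing from a $\partial\bar\partial$-closed form to its class replaces certain coefficients, which are $(1,0)$-forms on the first curve, by their holomorphic projections. This projection is a contraction for Hilbert norms. We arrange that the positivity of $T$ is measured by an $\ell^1$-norm of the coefficients and that of $T'$ by an $\ell^\infty$-norm, and for these norms it is not a contraction. The last point is modelled on the unboundedness of the Rademacher projection on $L^2(\ell^1)$ (ref.\ \cite{MP76}). The logarithm in the appendix is the one familiar from electrical flows on a planar grid (ref.\ \cite{SRS18}).

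\begin{remark}
We do not settle the Morse conjecture of \cite{BDPP13} on arbitrary compact complex manifolds. For recent progress on its strong form in the K\"ahler case, see \cite{LMMQ26}.
\end{remark}

Section 2 collects four lemmas. Section 3 contains the construction and the proofs of the results above. The appendix proves the estimate on holomorphic projections that is needed only for theorem \ref{unbounded}.

\section{Preliminaries}

\begin{lemma}\label{class}
Let $T$ be a real $\partial\bar\partial$-closed $(p,p)$-current on a compact K\"ahler manifold $X$. There is a unique class $\{T\}\in H^{p,p}(X,\mathbb R)$ such that $\int_X T\wedge R=\{T\}\cdot\{R\}$ for all closed $(n-p,n-p)$-forms $R$. If $T$ is smooth, this identity also holds for closed currents $R$. In particular, if $T$ is a strongly positive form, then $\{T\}\in(\cE^{n-p})^\vee$.
\end{lemma}

\begin{proof}
By the $\partial\bar\partial$-lemma, two cohomologous closed forms or currents of pure type differ by $\ddb U$, and $\int_XT\wedge\ddb U=0$ when one of $T,U$ is smooth. The lemma follows from Poincar\'e duality.
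\end{proof}

The next lemma is pointwise. It gives two different ways of making the same off-diagonal term positive.

\begin{lemma}\label{pointwise}
Let $\xi_0,\dots,\xi_3$ be a basis of $(1,0)$-forms on $\mathbb C^4$ and put $\omega_a=i\xi_a\wedge\bar\xi_a$. Let $c_{ab}\ge0$ and $k\in\mathbb C$. The form
$$F=\sum_{a<b}c_{ab}\,\omega_a\wedge\omega_b+2\re\big(k\,\xi_0\wedge\xi_1\wedge\bar\xi_2\wedge\bar\xi_3\big)$$
is strongly positive if
$$|k|^2\le c_{01}c_{23}\qquad\text{and}\qquad |k|^2\le\max(c_{03}c_{12},\,c_{02}c_{13}).$$
\end{lemma}

\begin{proof}
We may assume $k\ne0$. After exchanging the indices $2$ and $3$ if necessary, which changes the sign of $k$, we have $|k|^2\le c_{03}c_{12}$. Put $s_1=\sqrt{c_{01}}$, $s_3=\sqrt{c_{03}}$ and $\bar s_2=k/(s_1s_3)$. For $|\zeta|=1$ let
$$\eta=\xi_0+\zeta s_2\xi_2,\qquad \eta'=s_1\xi_1+\bar\zeta s_3\xi_3 .$$
The average over $\zeta$ of $i\eta\wedge\bar\eta\wedge i\eta'\wedge\bar\eta'$ is the strongly positive form
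$$(\omega_0+|s_2|^2\omega_2)\wedge(c_{01}\omega_1+c_{03}\omega_3)+2\re\big(k\,\xi_0\wedge\xi_1\wedge\bar\xi_2\wedge\bar\xi_3\big).$$
We have $|s_2|^2c_{01}=|k|^2/c_{03}\le c_{12}$ and $|s_2|^2c_{03}=|k|^2/c_{01}\le c_{23}$. So $F$ exceeds this average by a non-negative combination of the forms $\omega_a\wedge\omega_b$.
\end{proof}

On a compact curve with area form $\omega$, the pointwise norm of a $(1,0)$-form is defined by $i\tau\wedge\bar\tau=|\tau|^2\omega$, and we put $\langle\tau,\tau'\rangle=\int i\tau\wedge\bar\tau'$. The integrals $\int|\tau||\tau'|\,\omega$ do not depend on $\omega$.

Throughout, $E$ is the elliptic curve $y^2=x^4-1$, and $\theta$ is a multiple of $dx/y$ with $\langle\theta,\theta\rangle=1$. We need curves whose holomorphic forms have almost disjoint supports.

\begin{lemma}\label{curve}
For every $N\geq2$ and $\Lambda>1$ there is a smooth compact curve $C$ with orthonormal holomorphic $1$-forms $\delta_1,\dots,\delta_N$, without common zero, such that
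\begin{equation}\label{overlap}
\sum_{k=1}^N\int_C|\delta_j||\delta_k|\,\omega<\Lambda\qquad(1\le j\le N).
\end{equation}
Each $\delta_j$ is a multiple of the pull-back of $\theta$ by a holomorphic map $C\to E$.
\end{lemma}

\begin{proof}
For $\lambda>1$, let $C$ be the smooth compact curve defined by
$$y_j^2=x^4-\lambda^{4j},\qquad 1\le j\le N.$$
The quartics have simple and pairwise distinct roots, so $C$ is a connected cover of $\mathbb P^1$ of degree $2^N$. The map $f_j=(x/\lambda^j,\,y_j/\lambda^{2j}):C\to E$ has degree $2^{N-1}$. Thus $\delta_j=2^{-(N-1)/2}f_j^*\theta$ has norm one.

The involution $y_j\mapsto-y_j$ changes the sign of $\delta_j$ and fixes the other $\delta_k$, so these forms are orthogonal. The map $f_j$ ramifies only over the roots of the other quartics, so they have no common zero.

Let $\phi\in L^2(\mathbb C)$ be the positive multiple of $|x^4-1|^{-1/2}$ of norm one, and let $dA$ be Lebesgue measure. For $j\neq k$,
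$$\int_C|\delta_j||\delta_k|\,\omega=\int_{\mathbb C}\phi(x)\,s^{-1}\phi(x/s)\,dA,\qquad s=\lambda^{|j-k|}.$$
The dilates $s^{-1}\phi(\cdot/s)$ tend weakly to zero in $L^2$ as $s\to\infty$. Hence \eqref{overlap} holds for large $\lambda$.
\end{proof}

Finally, let $C_0$ be a compact curve with area form $\omega_0$. Let $P$ be the orthogonal projection from $(1,0)$-forms onto holomorphic $1$-forms, so that $P(\partial f)=0$ for every function $f$. For a tuple $\tau=(\tau_1,\dots,\tau_N)$ of smooth $(1,0)$-forms we put $P\tau=(P\tau_1,\dots,P\tau_N)$ and
$$\|\tau\|^2=\int_{C_0}\Big(\sum_j|\tau_j|\Big)^2\omega_0 .$$
This norm does not depend on $\omega_0$.

\begin{lemma}\label{projection}
$(i)$ On every curve $C_0$ of genus at least two there is a pair $\tau=(\tau_1,\tau_2)$ with $\|P\tau\|>\|\tau\|$.\\
$(ii)$ For every $B>0$ there are a curve $C_0$ and a tuple $\tau$ with $\|P\tau\|>B\|\tau\|$.
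\end{lemma}

\begin{proof}
Part $(ii)$ is proved in the appendix. For $(i)$, take linearly independent holomorphic forms $h_1,h_2$. On $U=\{h_1h_2\neq0\}$ consider the smooth form
$$g=(1+|h_2/h_1|)\,h_1 .$$
It is not holomorphic, because $g/h_1$ is real and non-constant. By Stokes' formula there is a complex-valued $f\in C_c^\infty(U)$ with $\re\langle\partial f,g\rangle<0$. Put $\tau^s=(h_1+s\,\partial f,\,h_2)$. Then $P\tau^s=\tau^0$ and
$$\frac{d}{ds}\Big|_{s=0}\|\tau^s\|^2=2\re\langle\partial f,g\rangle<0 .$$
So $\tau=\tau^s$ works for small $s>0$.
\end{proof}

\section{The main result}

Both theorems follow from one construction in dimension four.

\begin{proposition}\label{construction}
Let $c\ge0$, and let $\tau=(\tau_1,\dots,\tau_N)$ be a tuple on a curve $C_0$ with
\begin{equation}\label{gap}
\|P\tau\|>\Big(1+\frac{5c}2\Big)\|\tau\| .
\end{equation}
Then there is a curve $C$ as in lemma \ref{curve} such that $X=C_0\times C\times C\times E$ carries strongly positive $(2,2)$-forms $T,T',S$ with the following properties: $\partial\bar\partial T=\partial\bar\partial T'=0$, $dS=0$, $S-T$ is strongly positive, and
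$$(\{T\}+c\{S\})\cdot\{T'\}<0 .$$
\end{proposition}

\begin{proof}
Put $h=P\tau$. Fix $\Lambda>1$ with
\begin{equation}\label{gap2}
2\|h\|>\Lambda(2+5c)\|\tau\|,
\end{equation}
and take $C,\delta_1,\dots,\delta_N$ from lemma \ref{curve}.

Write $(z_0,z_1,z_2,z_3)$ for a point of $X$. Let $\omega_0,\dots,\omega_3$ be area forms of total area one on the four factors, with the same form on the two copies of $C$ and with $\omega_3=i\theta\wedge\bar\theta$. We abbreviate $\omega_{ab}=\omega_a\wedge\omega_b$, and we write $\ddb_a$ for the operator $\ddb$ in the variable $z_a$ alone. Put
$$g_j=|\delta_j|(z_1),\qquad d_j=|\delta_j|(z_2).$$
To a tuple $\nu=(\nu_1,\dots,\nu_N)$ of $(1,0)$-forms on $C_0$ we attach the real $(2,2)$-form
$$\sigma(\nu)=2\re\sum_j\nu_j(z_0)\wedge\delta_j(z_1)\wedge\overline{\delta_j(z_2)}\wedge\overline{\theta(z_3)} .$$
It is $\partial\bar\partial$-closed, because $\partial\bar\partial\nu_j=0$ for degree reasons and the other factors are closed. In unit coframes on the four curves, it is an off-diagonal term as in lemma \ref{pointwise}, with coefficient $k(\nu)$ satisfying
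\begin{equation}\label{kbound}
|k(\nu)|\le\sum_j|\nu_j|\,g_jd_j .
\end{equation}
In what follows $\varepsilon>0$ is a parameter, and $o(1)$ refers to $\varepsilon\to0$.

\medskip\noindent
\textbf{Step 1: the form $T$.} Define smooth positive functions on $C_0$ by
$$b_j=\frac{(|\tau_j|^2+\varepsilon^2)^{1/2}}{\sum_l(|\tau_l|^2+\varepsilon^2)^{1/2}} .$$
Then $\sum_jb_j=1$ and
\begin{equation}\label{J}
J:=\int_{C_0}\sum_j\frac{|\tau_j|^2}{b_j}\,\omega_0\le\|\tau\|^2+o(1).
\end{equation}
Since $\int_Cd_j^2\,\omega_2=1$, there are smooth real functions $u_j(z_2)$ with $\ddb u_j=(d_j^2-1)\omega_2$. For a large constant $K$, define
$$c_{01}=\sum_j\frac{|\tau_j|^2}{b_j}\,g_j^2,\qquad c_{23}=\sum_jb_jd_j^2,\qquad c_{03}\,\omega_0=K\omega_0-\sum_ju_j\,\ddb b_j ,$$
and put
$$D=c_{01}\omega_{01}+c_{23}\omega_{23}+c_{03}\omega_{03}+K\omega_{12},\qquad T=D+\sigma(\tau).$$

The function $c_{01}$ depends only on $(z_0,z_1)$, so $c_{01}\omega_{01}$ is closed. Moreover $c_{23}\omega_2=\omega_2+\sum_jb_j\,\ddb u_j$, and hence
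$$\ddb(c_{23}\omega_{23})=\sum_j\ddb b_j\wedge\ddb u_j\wedge\omega_3=-\ddb(c_{03}\omega_{03}).$$
Thus $\partial\bar\partial T=0$.

By \eqref{kbound} and the Cauchy--Schwarz inequality, $|k(\tau)|^2\le c_{01}c_{23}$. For $K$ large we also have $c_{03}>0$ and $|k(\tau)|^2\le Kc_{03}$. By lemma \ref{pointwise}, both $T$ and $2D-T=D-\sigma(\tau)$ are strongly positive.

\medskip\noindent
\textbf{Step 2: the form $S$.} On the surface with coordinates $(z_0,z_2)$ consider the closed $(1,1)$-form
$$\Omega=K_1\omega_0+3\omega_2+2\,\ddb\Big(\sum_jb_ju_j\Big).$$
Its $\omega_2$-coefficient is $1+2c_{23}$, and its mixed coefficients do not depend on $K_1$. So for $K_1$ large,
$$\Omega\ge2c_{03}\omega_0+2c_{23}\omega_2 .$$
The form
$$S=2c_{01}\omega_{01}+\Omega\wedge\omega_3+2K\omega_{12}$$
is closed, and $S-2D$ is strongly positive. By Step 1, $S-T$ and $S$ are strongly positive.

\medskip\noindent
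\textbf{Step 3: the form $T'$.} We first choose weights on $C\times C$, as in Schur's test. For a function or form on $C\times C$, a superscript $*$ denotes its pull-back by the exchange of $z_1$ and $z_2$. Put
$$\kappa=\sum_jg_jd_j,\qquad w_0=\kappa\,\frac{\sum_lg_l}{\sum_ld_l}.$$
The function $w_0$ is continuous, because the $\delta_j$ have no common zero. It satisfies $w_0w_0^*=\kappa^2$. By \eqref{overlap}, $\int_Cw_0\,\omega_1<\Lambda$ for every $z_2$. Approximating $w_0$ from above and then adding a positive function of $z_2$, we get a smooth function $w\ge w_0$ with
$$ww^*\ge\kappa^2,\qquad\int_Cw\,\omega_1=\Lambda\quad\text{for every }z_2 .$$
Solving the Poisson equation in $z_1$ gives a smooth real function $v(z_1,z_2)$ with $w\,\omega_1=\Lambda\omega_1+\ddb_1v$. Define $r$ by
$$r\,\omega_2=K_2\omega_2-\ddb_2v,$$
with $K_2$ so large that $r\ge\max\kappa$. The form $\Xi=w\,\omega_1+r\,\omega_2$ is $\partial\bar\partial$-closed, because
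$$\ddb\Xi=\ddb_2\,\ddb_1v-\ddb_1\,\ddb_2v=0 .$$
So is $\Xi^*=r^*\omega_1+w^*\omega_2$.

Next, put $t=\|\tau\|/\|h\|$ and define on $C_0$
$$H=\sum_l(|h_l|^2+\varepsilon^2)^{1/2},\qquad \tau'_j=-\frac{tH}{(|h_j|^2+\varepsilon^2)^{1/2}}\,h_j,\qquad\mu=t^2H^2 .$$
Then $|\tau_j'|^2\le\mu$ for every $j$, and
\begin{equation}\label{M}
M:=\int_{C_0}\mu\,\omega_0=\|\tau\|^2+o(1),\qquad \sum_j\langle h_j,\tau'_j\rangle=-\|\tau\|\,\|h\|+o(1).
\end{equation}
We define
\begin{align*}
T'&=\mu\,\omega_0\wedge\Xi+\Xi^*\wedge\omega_3+\sigma(\tau')\\
&=\mu w\,\omega_{01}+w^*\omega_{23}+\mu r\,\omega_{02}+r^*\omega_{13}+\sigma(\tau').
\end{align*}
The form $\mu\,\omega_0$ is closed, so the first line shows that $\partial\bar\partial T'=0$. By \eqref{kbound},
$$|k(\tau')|^2\le\mu\kappa^2\le\min(\mu w\cdot w^*,\ \mu r\cdot r^*).$$
So $T'$ is strongly positive by lemma \ref{pointwise}.

\medskip\noindent
\textbf{Step 4: the intersection numbers.} The cohomology of $X$ is spanned by products of closed forms from the four factors, each equal to $1$, a holomorphic or antiholomorphic $1$-form, or $\omega_a$. We pair our forms with such products of degree four.

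A term $f\omega_{ab}$ pairs non-trivially only with the complementary form $\omega_{a'b'}$, and the result is the mean value of $f$. The term $\sigma(\nu)$ pairs non-trivially only with products of four $1$-forms, and the result does not change when $\nu$ is replaced by $P\nu$. Omitting the braces on the right, we obtain
\begin{align}
\{T\}&=J\,\omega_{01}+\omega_{23}+\sigma(h)+\text{multiples of }\omega_{03},\ \omega_{12},\label{cT}\\
\{S\}&=2J\,\omega_{01}+3\,\omega_{23}+\text{multiples of }\omega_{03},\ \omega_{12},\notag\\
\{T'\}&=\Lambda M\,\omega_{01}+\Lambda\,\omega_{23}+\sigma(P\tau')+\text{multiples of }\omega_{02},\ \omega_{13}.\label{cT'}
\end{align}
The unspecified multiples contain the large constants $K,K_1,K_2$. They do not contribute to the products with $\{T'\}$: the forms $\omega_{03},\omega_{12}$ pair only with each other, and so do $\omega_{02},\omega_{13}$.

Since the $\delta_j$ are orthonormal,
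$$\int_X\sigma(h)\wedge\sigma(P\tau')=2\re\sum_j\langle h_j,P\tau_j'\rangle=2\re\sum_j\langle h_j,\tau_j'\rangle .$$
Therefore
\begin{align*}
\{T\}\cdot\{T'\}&=\Lambda(J+M)+2\re\sum_j\langle h_j,\tau'_j\rangle,\\
\{S\}\cdot\{T'\}&=\Lambda(2J+3M).
\end{align*}
Now \eqref{J} and \eqref{M} give
$$(\{T\}+c\{S\})\cdot\{T'\}\le\Lambda(2+5c)\|\tau\|^2-2\|\tau\|\,\|h\|+o(1).$$
By \eqref{gap2}, this is negative for small $\varepsilon$.
\end{proof}

\begin{proof}
(of theorem \ref{main})
Assume first $(n,p)=(4,2)$. Let $C_0$ be the Fermat quartic $x^4+y^4+z^4=0$, which has genus three. Apply lemma \ref{projection}$(i)$ and proposition \ref{construction} with $c=0$. We get strongly positive $\partial\bar\partial$-closed forms with $\{T\}\cdot\{T'\}<0$.

Let $W\subset H^{2,2}(X,\mathbb R)$ be the real span of the products of two divisor classes. We claim that $\{T\},\{T'\}\in W$. The quotient of $C_0$ by the change of sign of any one coordinate is isomorphic to $E$. Under $H^0(C_0,K_{C_0})\simeq H^0(\mathbb P^2,\mathcal O(1))$, the pull-back of $\theta$ is a multiple of that coordinate. So every holomorphic form on $C_0$ is a combination of pull-backs of $\theta$, and the same holds for the $\delta_j$.

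The curve $E$ has the automorphism $(x,y)\mapsto(ix,y)$, which multiplies $\theta$ by $i$. Hence $H^{1,1}(E\times E)$ is spanned by divisor classes, namely those of the two axes, the diagonal and the graph of this automorphism. For holomorphic $\nu$, the form $\sigma(\nu)$ is twice the real part of
$$\sum_j\big(i\nu_j(z_0)\wedge\overline{\delta_j(z_2)}\big)\wedge\big(i\delta_j(z_1)\wedge\overline{\theta(z_3)}\big),$$
and each bracket represents a complex combination of divisor classes. The claim now follows from \eqref{cT} and \eqref{cT'}.

For general $(n,p)$, replace $X$ by $X\times\mathbb P^{p-2}\times\mathbb P^{n-p-2}$. Replace $T$ by $T\wedge\gamma^{p-2}$ and $T'$ by $T'\wedge\gamma'^{\,n-p-2}$, where $\gamma,\gamma'$ are the Fubini--Study forms of the two new factors. The forms remain strongly positive and $\partial\bar\partial$-closed, and their intersection number is unchanged. Their classes are still real combinations of products of divisor classes.

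Let $\omega$ be a K\"ahler form in a rational class. Adding small multiples of $\omega^p$ and $\omega^{n-p}$ makes $T$ and $T'$ strictly positive. Strict positivity is an open condition, so by adding further small closed forms we can make both classes rational combinations of products of divisor classes. The inequality $\{T\}\cdot\{T'\}<0$ persists.

Finally, lemma \ref{class} gives $\{T\}\cdot\{R\}=\int_XT\wedge R>0$ for every non-zero closed weakly positive current $R$ of complementary bidegree. It also gives $\{T'\}\in(\cE^p)^\vee$, so $\{T\}\notin\cE^p$.
\end{proof}

\begin{proof}
(of theorem \ref{unbounded})
Apply lemma \ref{projection}$(ii)$ with $B=1+5c/2$, and then proposition \ref{construction}. Pass to the same product with projective spaces as above, multiplying both $T$ and $S$ by $\gamma^{p-2}$. Then replace $T$ by $T+\varepsilon\omega^p$ and $S$ by $S+2\varepsilon\omega^p$. For small $\varepsilon>0$ we still have $(\{T\}+c\{S\})\cdot\{T'\}<0$, while $\{T'\}\in(\cE^p)^\vee$.
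\end{proof}

\begin{proof}
(of corollary \ref{coro})
Theorem \ref{known} gives $(i)\Rightarrow(ii)$. The implication $(ii)\Rightarrow(iii)$ holds because $\cE^p$ is closed and contains $\cK^p$.

Assume $(i)$, and let $T$ be as in $(iv)$. Then $\{T\}\in(\cK^{n-p})^\vee$. By theorem \ref{known} in bidegree $n-p$, this cone is $((\cE^p)^\vee)^\vee=\cE^p$. So $(i)\Rightarrow(iv)$.

If $(i)$ fails, the form $T$ of theorem \ref{main} violates both $(iii)$ and $(iv)$.
\end{proof}

\begin{remark}
A strictly positive $\partial\bar\partial$-closed form can even have negative self-intersection. Let $X,T,T'$ be as in theorem \ref{main} with $n=4$. On $X\times\mathbb P^1\times\mathbb P^1$, the $(3,3)$-form $U=T\wedge\gamma+T'\wedge\gamma'$ satisfies $\{U\}^2=2\{T\}\cdot\{T'\}<0$. Adding a small multiple of $\omega^3$ makes it strictly positive.
\end{remark}

\section{Appendix}

\subsection{A Poincar\'e inequality on an abelian cover}

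Fix a compact curve $\Sigma$ of genus two with a Hermitian metric. Let $a_1,a_2$ be disjoint simple closed curves belonging to a symplectic basis of $H_1(\Sigma,\mathbb Z)$. Intersection with them defines a surjection
$$\rho=(\rho_1,\rho_2):H_1(\Sigma,\mathbb Z)\to\mathbb Z^2,\qquad\rho(a_1)=0 .$$
Let $\widetilde\Sigma\to\Sigma$ be the corresponding connected $\mathbb Z^2$-cover, with the lifted metric. The real harmonic forms on $\Sigma$ with periods $\rho_1,\rho_2$ lift to exact forms $du_1,du_2$. The map $u=(u_1,u_2):\widetilde\Sigma\to\mathbb R^2$ has bounded differential and satisfies $u(g\cdot z)=u(z)+g$ for $g\in\mathbb Z^2$.

We use the maximum norm on $\mathbb R^2$ and put
$$A_R=\{R\le|u|\le2R\},\qquad A'_R=\{R/2\le|u|\le4R\}.$$
In this appendix, $\lesssim$ and $\gtrsim$ denote inequalities up to a positive constant that depends only on these fixed data.

\begin{lemma}\label{poincare}
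For all large $R$ and every smooth real function $f$ on $A'_R$, there is a constant $m$ such that
$$\int_{A_R}|f-m|\lesssim R\int_{A'_R}|df| .$$
\end{lemma}

\begin{proof}
Choose a connected, relatively compact, smoothly bounded domain $V\subset\widetilde\Sigma$ whose translates cover $\widetilde\Sigma$ and which meets its translates by the two generators of $\mathbb Z^2$. The translates have bounded overlap. Let
$$\Gamma=\{g\in\mathbb Z^2:\ 3R/4\le|g|\le3R\}.$$
For large $R$, the sets $gV$ with $g\in\Gamma$ cover $A_R$ and lie in $A_R'$.

Let $f_g$ be the mean of $f$ on $gV$. The Poincar\'e inequality on $V$ gives
$$\int_{gV}|f-f_g|\lesssim\int_{gV}|df|,\qquad |f_g-f_{g'}|\lesssim\int_{gV\cup g'V}|df|$$
for neighbouring lattice points $g\sim g'$ of $\Gamma$. So it suffices to find $m$ with
$$\sum_{g\in\Gamma}|f_g-m|\lesssim R\sum_{g\sim g'}|f_g-f_{g'}| .$$
On a lattice rectangle with sides comparable to $R$, this holds with $m$ the mean value: join each pair of points by a horizontal and a vertical segment, and sum over all pairs. The set $\Gamma$ is a union of four such rectangles, and consecutive ones overlap in a rectangle of the same kind. Comparing the four means on these overlaps gives the inequality on $\Gamma$.
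\end{proof}

\subsection{Proof of Lemma \ref{projection}$(ii)$}

\begin{proof}
Let $\beta_0$ be a closed real $1$-form on $\Sigma$ with periods $\rho_1$, supported in an annular neighbourhood of $a_1$. Since $\rho(a_1)=0$, the preimage of this annulus in $\widetilde\Sigma$ is a disjoint union of copies of it. Let $\beta$ be the lift of $\beta_0$ to one copy, extended by zero. Write $(\cdot,\cdot)$ for the $L^2$ product of real $1$-forms. The harmonic part of $\beta_0$ on $\Sigma$ is $du_1$, so
\begin{equation}\label{moment}
(\beta,du_1)=(\beta_0,du_1)_\Sigma=(du_1,du_1)_\Sigma>0 .
\end{equation}

For a large integer $L$ let $C_0=\widetilde\Sigma/L\mathbb Z^2$, and view $\beta$ as a closed form on $C_0$. Write $\beta=\psi+df$, with $\psi$ harmonic and $f$ real. We claim that
\begin{equation}\label{log}
\int_{C_0}|\psi|\gtrsim\log L .
\end{equation}

Fix a smooth function $\chi$ on $\mathbb R^2$ that equals $1$ on $\{|\cdot|\le1\}$ and $0$ on $\{|\cdot|\ge2\}$. Let $R_0\le R<L/8$, where $R_0$ is so large that lemma \ref{poincare} applies and $\beta$ is supported in $\{|u|<R_0/2\}$. The set $\{|u|\le4R\}$ embeds in $C_0$, so $\chi_R=\chi(u/R)$ and $\chi_Ru_1$ are smooth functions on $C_0$.

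The forms $\psi$ and $du_1$ are harmonic on $C_0$, hence orthogonal to exact forms. Thus, for any constant $m$,
$$\big(\psi,\,d(\chi_Ru_1)\big)=0,\qquad\big(d(\chi_R(f-m)),\,du_1\big)=0 .$$
Since $\chi_R\beta=\beta$, it follows that
\begin{align*}
(\beta,du_1)&=(\chi_R\psi,du_1)+(\chi_R\,df,du_1)\\
&=-(\psi,\,u_1\,d\chi_R)-\big((f-m)\,d\chi_R,\,du_1\big).
\end{align*}
The form $d\chi_R$ is supported in $A_R$, where $|d\chi_R|\lesssim1/R$ and $|u_1|\le2R$. On $A'_R$ we have $df=-\psi$. So \eqref{moment} and lemma \ref{poincare} give
$$1\lesssim\int_{A_R}|\psi|+\frac1R\int_{A_R}|f-m|\lesssim\int_{A_R'}|\psi| .$$
The sets $A'_R$ with $R=10^kR_0<L/8$ are disjoint. Summing over them proves \eqref{log}.

Now let $\beta_g$ and $\psi_g$ be the translates of $\beta$ and $\psi$ by $g\in(\mathbb Z/L)^2$, and put $\tau_g=\beta_g^{1,0}$. This is a tuple of $N=L^2$ forms with disjoint supports, so $\|\tau\|\lesssim L$. From $\beta^{1,0}=\psi^{1,0}+\partial f$ we get $P\tau_g=\psi_g^{1,0}$. Because $\psi_g$ is real, $|\psi_g^{1,0}|$ is a fixed multiple of $|\psi_g|$. The area of $C_0$ is $L^2$ times that of $\Sigma$, so the Cauchy--Schwarz inequality and \eqref{log} give
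$$\|P\tau\|\gtrsim\frac1L\sum_g\int_{C_0}|\psi_g|\gtrsim L\log L .$$
Hence $\|P\tau\|/\|\tau\|\gtrsim\log L$, which exceeds $B$ for large $L$.
\end{proof}

\end{document}
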